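\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\M}{\mathbb M}
\newcommand{\m}{\mathbf m}
\newcommand{\F}{\mathbf F}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\Reg}{\mathcal R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\ep}{\varepsilon}
\newcommand{\bn}{\overline\nabla}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

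\title{The fractional mass in codimension two: a uniform formula and $\Gamma$-convergence at every energy scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caselli, Freguglia and Picenni proved that the fractional $s$-mass of codimension-two boundaries in a closed Riemannian manifold, multiplied by $(1-s)^2$, is equi-coercive and $\Gamma$-converges to a multiple of the mass as $s\to1$. We strengthen this theorem in two ways.

First, for every $s\in(0,1)$ and every boundary, the normalized $s$-mass equals the $(1+s)$-th power of an explicit norm, up to a factor $C^{\pm(1-s)}$. The constant depends only on the manifold, and the order $1-s$ of the error is optimal. Second, we remove the bound on the energy. We prove equi-coercivity and compute the $\Gamma$-limit at every larger energy scale, in every dimension, and for every limit value of $s$ in $[0,1]$.
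\end{abstract}

\tableofcontents

\section{Introduction}

The fractional perimeter \cite{CRS} approximates the area of hypersurfaces in the sense of $\Gamma$-convergence \cite{ADM}, much as fractional Sobolev seminorms approximate the classical ones \cite{BBM01}. Serra \cite{Serra} proposed a counterpart in higher codimension: the least fractional energy of a sphere-valued map whose singular set is the given surface. In codimension two this quantity was studied by Caselli, Freguglia and Picenni \cite{CFP1,CFP} and by Badran \cite{Badran}.

\paragraph{The fractional $s$-mass.}
Let $M$ be a closed, connected, oriented Riemannian manifold of dimension $n\ge2$. An \emph{admissible boundary} is the boundary of an integer rectifiable $(n-1)$-current of finite mass. For $s\in(0,1)$, its $s$-mass is
\[
\M_s(\Sigma):=\min\Big\{[u]^2_{H^{\frac{1+s}2}(M)}:\ u\in H^{\frac{1+s}2}(M;\Sp^1),\ {\star Ju}=\pi\Sigma\Big\},
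\]
where $\star Ju$ is the distributional Jacobian and $\min\varnothing=+\infty$. Throughout the paper we write
\[
p:=1+s,\qquad \ep:=1-s=2-p.
\]
The constants are simplest in the spectral normalization
\begin{equation}\label{eq:m}
\m_s(\Sigma):=a_s\M_s(\Sigma)=\min_u\|(-\Delta)^{p/4}u\|_{L^2}^2,
\qquad
a_s:=\frac{2^s\,\Gamma(\frac{n+p}2)}{\pi^{n/2}|\Gamma(-\frac p2)|}.
\end{equation}
As $s\to1$ we have $a_s=\frac{n}{\omega_{n-1}}\ep\,(1+O(\ep))$, where $\omega_{n-1}=\mathcal H^{n-1}(\Sp^{n-1})$. The main theorem of \cite{CFP} states that the functionals $(1-s)\m_s$ are equi-coercive in the flat topology and that
\begin{equation}\label{eq:CFP}
\Gamma\text{-}\lim_{s\to1}\,(1-s)\,\m_s=2\pi\M .
\end{equation}
This result gives no estimate for a given value of $s$. It also says nothing about sequences whose energy $\m_s$ is much larger than $(1-s)^{-1}$. We settle both points.

\subsection{Main results}

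\subsubsection{A uniform formula for the $s$-mass}

We say that a $1$-form $\omega$, whose coefficients are integrable functions or finite measures, \emph{fills} an $(n-2)$-current $J$ if $\int_M d\phi\wedge\omega=\langle J,\phi\rangle$ for every smooth $(n-2)$-form $\phi$. A current that has a filling is a \emph{real boundary}. For $1\le q\le2$ we set
\[
\F_q(J):=\min\{\|\omega\|_q:\omega\text{ fills }J\}=\sup\{\langle J,\phi\rangle:\|d\phi\|_{q'}\le1\}.
\]
Here $\|\cdot\|_q$ is the $L^q$ norm, or the total variation if $q=1$, and the equality follows from the Hahn--Banach theorem. Thus $\F_1$ is the flat norm, and $\F_2^2$ is the Coulomb energy.

\begin{teo}[Uniform formula]\label{thm:unif}
There is a constant $C\ge1$, depending only on $M$, such that
\begin{equation}\label{eq:unif}
C^{-s(1-s)}\big(2\pi\F_{1+s}(\Sigma)\big)^{1+s}\le\m_s(\Sigma)\le C^{1-s}\big(2\pi\F_{1+s}(\Sigma)\big)^{1+s}
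\end{equation}
for every $s\in(0,1)$ and every admissible boundary $\Sigma$.

The order $1-s$ of the error is optimal in every dimension, whatever normalization is used. Indeed, on $M=\Sp^2\times\mathbb T^{n-2}$ and for $s$ close to $1$, the ratio $\m_s/(2\pi\F_{1+s})^{1+s}$ has infimum at most $1$ and supremum at least $1+(1-s)/4$.
\end{teo}

No assumption is made on the mass, the multiplicity or the regularity of $\Sigma$. The two sides of \eqref{eq:unif} were known to be finite for the same currents, by work of Bousquet \cite{Bousquet} and Mironescu \cite{Mir}; see also \cite{BrMi} and \cite[Section~4.2.1]{CFP}. At the endpoint $s=0$, the least $H^{1/2}$ energy in the plane is a multiple of the minimal connection \cite{MP}; see also \cite{BBM04}. The contribution of Theorem~\ref{thm:unif} is that the constants are bounded on the whole range of $s$ and tend to $1$ at the optimal rate as $s\to1$. Earlier asymptotic formulas \cite{CFP1,Badran} concern one fixed smooth $\Sigma$.

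The \emph{Biot--Savart field} $B_J$ of a real boundary $J$ is the co-exact part, in the Hodge decomposition, of any filling of $2\pi J$. It is a distribution that depends linearly on $J$. We set $\int|B_J|^p=+\infty$ if $B_J\notin L^p$.

\begin{cor}[BBM-type characterization]\label{cor:BS}
For $s\in[1/2,1)$ and every admissible $\Sigma$, the three quantities
\[
\m_s(\Sigma),\qquad\int_M|B_\Sigma|^p,\qquad\inf\Big\{\int_M|\nabla v|^p:\ v\in W^{1,p}(M;\Sp^1),\ {\star Jv}=\pi\Sigma\Big\}
\]
agree up to factors $C^{\pm(1-s)}$. In particular,
\[
\limsup_{s\to1}\,(1-s)^2\M_s(\Sigma)<\infty\quad\Longleftrightarrow\quad\limsup_{p\to2^-}\,(2-p)\int_M|B_\Sigma|^p<\infty .
\]
\end{cor}

In \cite[Corollary~1.2]{CFP}, finite mass is shown to be necessary for the condition on the left, and it is noted there that it is not sufficient. Corollary~\ref{cor:BS} also shows that \eqref{eq:CFP} is equivalent to its analogue for the $p$-energy, which is the subject of \cite{CFP2}.

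\subsubsection{$\Gamma$-convergence at every energy scale}

At higher energies the multiplicity of the currents diverges, so we divide them by a factor $N$. The limits are then real boundaries. Their mass $\M$ is understood as in \cite{Fed}, by duality with the comass.

\begin{teo}[Equi-coercivity and $\Gamma$-convergence]\label{thm:gamma}
Let $s_k\in(0,1)$ and $N_k\ge1$ satisfy
\[
s_k\to s_\infty\in[0,1],\qquad\frac1{1+N_k(1-s_k)}\to\tau\in[0,1],\qquad A_k:=N_k^{1+s_k}+\frac{N_k^{s_k}}{1-s_k}\to\infty .
\]
For a real boundary $J$ set, with the convention $0\cdot\infty=0$,
\[
\G(J):=2\pi\tau\,\M(J)+(1-\tau)\big(2\pi\F_{1+s_\infty}(J)\big)^{1+s_\infty}.
\]
\begin{itemize}
\item[(i)] If $\m_{s_k}(\Sigma_k)/A_k$ is bounded, a subsequence of $\Sigma_k/N_k$ converges weakly to a real boundary. If $\tau>0$, the convergence is in the flat norm and the limit has finite mass.
\item[(ii)] If $\Sigma_k/N_k$ converges weakly to a real boundary $J$, then $\liminf_k\m_{s_k}(\Sigma_k)/A_k\ge\G(J)$.
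\item[(iii)] Let $N_k\to\infty$. For every real boundary $J$ with $\G(J)<\infty$ there are admissible $\Sigma_k$ such that $\Sigma_k/N_k\to J$ weakly and $\m_{s_k}(\Sigma_k)/A_k\to\G(J)$. If $s_\infty>0$, they converge in the flat norm.
\end{itemize}
\end{teo}

Every diverging sequence $A_k\ge1+(1-s_k)^{-1}$ arises from some choice of $N_k$. There are three regimes:
\[
\begin{array}{lll}
\text{regime}&\text{divide }\m_s\text{ by}\quad&\Gamma\text{-limit}\\ \hline
N(1-s)\to0&N/(1-s)&2\pi\M\\
N(1-s)\to\lambda\in(0,\infty)\quad&N/(1-s)&2\pi\M+4\pi^2\lambda\,\F_2^2\\
N(1-s)\to\infty&N^{1+s}&(2\pi\F_{1+s_\infty})^{1+s_\infty}
\end{array}
\]
For $N_k\equiv1$ the limits in (i) are integral, and we recover the compactness and the liminf inequality of \cite[Theorem~1.1]{CFP}, with different proofs. The limsup inequality of that theorem is used in our proof of (iii).

For $s\to1$ the same regimes occur for the Ginzburg--Landau energy. They were treated by Jerrard and Soner \cite{JS} for $n=2$ and by Baldo, Jerrard, Orlandi and Soner \cite{BJOS} for $n=3$. For $n\ge4$ the latter authors conjectured that the Ginzburg--Landau limit involves the mass norm, rather than the Euclidean norm or the comass. This is what we find for the $s$-mass. The last line of the table also covers fixed $s$, where the problem remains nonlocal and the exact constant does not follow from \eqref{eq:unif}.

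\subsubsection{Additional estimates at fixed $s$}

The compactness and the liminf inequality in \eqref{eq:CFP} have versions for a single $s$, linear in the energy. Let $\F_\Z(\Sigma)\ge\F_1(\Sigma)$ be the infimum of the masses of the integer rectifiable currents with boundary $\Sigma$.

\begin{teo}\label{thm:quant}
There is $C=C(M)$ such that the following holds whenever $\m_s(\Sigma)<\infty$.
\begin{itemize}
\item[(i)] For all $s,\delta\in(0,1)$ there is an integral boundary $\Sigma'$ with
\[
\M(\Sigma')\le C(1-s)\,\delta^{s-1}\m_s(\Sigma),\qquad\F_\Z(\Sigma-\Sigma')\le C\delta^s\,\m_s(\Sigma).
\]
\item[(ii)] Let $s\ge1/2$ and $L\ge1$. If $\phi$ is a smooth $(n-2)$-form of comass at most $1$ and $|\nabla\phi|\le L$, then
\[
2\pi\langle\Sigma,\phi\rangle\le\Big(\frac{CL}{1-s}\Big)^{24(1-s)}(1-s)\,\m_s(\Sigma).
\]
\end{itemize}
\end{teo}

\begin{rem}
Two finer questions remain open. The factor in (ii) is $1+O(\ep|\log\ep|)$, and we do not know whether the logarithm can be removed. We also do not know whether the upper constant in \eqref{eq:unif} can be made to tend to $1$ as $s\to0$, as the lower one does.
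\end{rem}

\smallskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prel} fixes the notation and recalls standard tools. Section~\ref{sec:fixed} proves \eqref{eq:unif}, Corollary~\ref{cor:BS} and Theorem~\ref{thm:quant}. Its main step is a Jacobian estimate with asymptotically sharp constant, obtained by complex interpolation. Section~\ref{sec:gamma} proves Theorem~\ref{thm:gamma}; the recovery sequences are sums of independent random deformations of one cycle. The Appendix proves that the rate in \eqref{eq:unif} is optimal.

\section{Preliminaries}\label{sec:prel}

We identify $\R^2$ with $\C$. In Sections~\ref{sec:prel} and~\ref{sec:fixed}, the letter $C$ denotes constants that depend only on $M$, and in particular not on $s$.

\subsection{Fractional energies on Riemannian manifolds}

Let $D:=\sqrt{-\Delta}$, with the convention that all powers of $D$ vanish on constants. Set $\E_b(u):=\|D^{b/2}u\|_2^2$. By \cite[Propositions~2.2 and~A.4]{CFP}, which build on \cite{CFS},
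\begin{equation}\label{eq:kernel}
\E_p(u)=a_s\iint_{M\times M}|u(x)-u(y)|^2\mathcal K_{p/2}(x,y),\qquad0\le a_s\mathcal K_{p/2}(x,y)\le\frac C{\dist(x,y)^{n+p}}.
\end{equation}
For $\mu\ge0$ we have $\mu^p=c_p\int_0^\infty\frac{t^2\mu^2}{t^2+\mu^2}t^{p-3}dt$, where $c_p:=\frac2\pi\sin\frac{\pi\ep}2\le\ep$. Expanding in eigenfunctions gives
\begin{equation}\label{eq:K}
\E_p(u)=c_p\int_0^\infty K(t,u)\,t^{p-3}dt,\qquad K(t,u):=\min_{w\in H^1(M;\C)}\big(\|\nabla w\|_2^2+t^2\|u-w\|_2^2\big).
\end{equation}
Competitors for $K$ will come from \emph{Lipschitz truncation}. Let $v\in W^{1,1}(M;\Sp^1)$, and let $\mathcal M$ be the Hardy--Littlewood maximal operator. For each $t>0$ there is a $Ct$-Lipschitz map $w$ with $|w|\le1$ such that $w=v$ and $\nabla w=\nabla v$ almost everywhere on $\{\mathcal M|\nabla v|\le t\}$.

\subsection{Harmonic extensions and Jacobians}

Let $U(\cdot,z):=e^{-zD}u$ be the harmonic extension of $u$ to $M\times(0,\infty)$, and let $\bn:=(\nabla,\partial_z)$. If $|u|\le1$, interior estimates and the spectral gap give
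\begin{equation}\label{eq:grad}
z|\bn U|+z^2|\partial_z\bn U|\le C_0=C_0(M).
\end{equation}
For $0<b<2$, expansion in eigenfunctions gives
\begin{equation}\label{eq:spec}
\begin{aligned}
\int_0^\infty\!\!\int_Mz^{1-b}|\bn U|^2&=2^{b-1}\Gamma(2-b)\,\E_b(u),\\
\int_0^\infty\!\!\int_Mz^{3-b}|\partial_z\bn U|^2&=2^{b-3}\Gamma(4-b)\,\E_b(u).
\end{aligned}
\end{equation}

For smooth complex functions $f,g$ and a divergence-free, possibly complex, vector field $X\in L^2$, put
\[
T(f,g,X):=\int_Mf\,dg(X).
\]
Let $F,G$ be the harmonic extensions of $f,g$. As in \cite{BBM04,BN}, we differentiate $\int_MF\,dG(X)$ in $z$ and integrate by parts. This gives $T=\int_0^\infty\!\int_M\big(\partial_zG\,dF(X)-\partial_zF\,dG(X)\big)$, and hence
\begin{equation}\label{eq:T}
|T(f,g,X)|\le\int_M|X|\int_0^\infty|\bn F||\bn G|\,dz .
\end{equation}
For bounded $X$, both $T$ and \eqref{eq:T} therefore extend by continuity to $f,g\in H^{1/2}$.

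Given a smooth $(n-2)$-form $\phi$, define $X_\phi$ by requiring $d\phi\wedge\omega=\omega(X_\phi)\,dV$ for all $1$-forms $\omega$. Then $X_\phi$ is divergence free and $|X_\phi|=|d\phi|$. The Jacobian of an $H^{1/2}$ map is the continuous extension of the classical one; see \cite[Section~8.1]{BrMi} and \cite[Theorem~2.5]{CFP}. So the constraint ${\star Ju}=\pi\Sigma$ means that
\begin{equation}\label{eq:constraint}
\im T(\bar u,u,X_\phi)=2\pi\langle\Sigma,\phi\rangle\qquad\text{for all }\phi .
\end{equation}
For $v\in W^{1,p}(M;\Sp^1)$ this says that $j(v):=\im(\bar v\,dv)$ fills $2\pi\Sigma$. Note that $|j(v)|=|\nabla v|$.

\subsection{Currents and elementary inequalities}

The map $J\mapsto B_J$ is a pseudodifferential operator of order $-1$, so it is compact from measures to $L^1$. Consequently, real boundaries of finite mass have fillings in $L^1$, and those of mass at most a given constant form an $\F_1$-compact set. The isoperimetric inequality for cycles of small mass \cite[4.4.2]{Fed} gives
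\begin{equation}\label{eq:iso}
\min\{1,\F_\Z(\Sigma')\}\le C\,\M(\Sigma')\qquad\text{for every integral boundary }\Sigma'.
\end{equation}

If $0\le h\le C_0^2$ on $(0,\infty)$ and $0<a<b$, then
\begin{equation}\label{eq:bath}
\Big(a\int_0^\infty h\,z^{-1-a}dz\Big)^{b/a}\le C_0^{2(b/a-1)}\,b\int_0^\infty h\,z^{-1-b}dz .
\end{equation}
To see this, let $I(z):=a\int_z^\infty h\,t^{-1-a}dt\le C_0^2z^{-a}$ and integrate the derivative of $I^{b/a}$.

Finally, for Euclidean vectors $x,y$ and $1<q\le2$,
\begin{equation}\label{eq:smooth}
|x+y|^q\le|x|^q+q|x|^{q-2}\langle x,y\rangle+2^{2-q}|y|^q .
\end{equation}
This follows by integration from $\big||x|^{q-2}x-|y|^{q-2}y\big|\le2^{2-q}|x-y|^{q-1}$. For fixed $|x|$ and $|y|$, the square of the left side of this inequality is affine in $\langle x,y\rangle$, and the square of the right side is concave. So it suffices to check it for collinear vectors, where it is elementary.

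\section{The fractional $s$-mass at fixed $s$}\label{sec:fixed}

\subsection{A sharp Jacobian estimate: the lower bound in Theorem~\ref{thm:unif}}

By \eqref{eq:constraint}, the first inequality in \eqref{eq:unif} is a consequence of the next result.

\begin{prop}\label{prop:lower}
Let $s\in(0,1)$, let $u\in H^{p/2}(M;\C)$ satisfy $|u|\le1$, and let $X$ be smooth and divergence free. Then
\[
|T(\bar u,u,X)|^p\le C^{s(1-s)}\,\|X\|_{p'}^p\,\E_p(u).
\]
\end{prop}

\begin{proof}
By approximating $u$ with $e^{-tD}u$, we may assume that $u$ is smooth. Normalize $\|X\|_{p'}=1$ and write $\E:=\E_p(u)$.

\emph{The case $s\le1/2$.} Use \eqref{eq:T}, H\"older's inequality, \eqref{eq:bath} with $h=z^2|\bn U|^2$, $a=1$, $b=p$, and \eqref{eq:spec}. We obtain
\[
|T(\bar u,u,X)|^p\le\int_M\Big(\int_0^\infty|\bn U|^2dz\Big)^p\le p\,(2C_0^2)^s\,\Gamma(1-s)\,\E\le C^s\E .
\]

\emph{The case $s\ge1/2$.} We first show that
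\begin{equation}\label{eq:L4}
|T(\bar u,g,Y)|\le C\,\E^{1/4}\,\|D^{1-p/4}g\|_2\,\|Y\|_4
\end{equation}
for smooth $g$ and divergence-free $Y\in L^4$. Hardy's inequality, followed by \eqref{eq:bath} with $h=z^4|\partial_z\bn U|^2$, $a=p/2$, $b=p$, gives
\[
\Big(\int_0^\infty z^{1-\frac p2}|\bn U|^2dz\Big)^2\le\Big(4\int_0^\infty z^{3-\frac p2}|\partial_z\bn U|^2dz\Big)^2\le C\int_0^\infty z^{3-p}|\partial_z\bn U|^2dz .
\]
By \eqref{eq:spec}, the integral over $M$ of the last term is at most $C\E$. The same formulas with $b=2-p/2$ give $\int_0^\infty\!\int_Mz^{\frac p2-1}|\bn G|^2\le C\|D^{1-p/4}g\|_2^2$. Now \eqref{eq:L4} follows from \eqref{eq:T}, by the Cauchy--Schwarz inequality in $z$ and H\"older's inequality on $M$ with exponents $4,4,2$.

Next we interpolate in the manner of Stein \cite{Stein}, keeping the first argument of $T$ fixed. Let $\mathbb P$ be the orthogonal projection onto divergence-free fields. It has norm $1$ on $L^2$, and it is bounded on $L^4$ by the Calder\'on--Zygmund inequality. For $0\le\re\lambda\le1$ define
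\[
g_\lambda:=D^{\frac{\lambda p}4-\frac\ep2}u,\qquad X_\lambda:=\mathbb P\Big(|X|^{p'(\frac12-\frac\lambda4)}\frac X{|X|}\Big),\qquad\Theta(\lambda):=T(\bar u,g_\lambda,X_\lambda),
\]
where the argument of $\mathbb P$ is set to zero on $\{X=0\}$. The function $\Theta$ is bounded and continuous on the strip, and holomorphic inside it.

If $\re\lambda=0$, then $\|\nabla g_\lambda\|_2=\E^{1/2}$ and $\|X_\lambda\|_2\le1$. Since $|u|\le1$, the definition of $T$ gives $|\Theta|\le\E^{1/2}$, with constant exactly $1$. If $\re\lambda=1$, then $\|D^{1-p/4}g_\lambda\|_2=\E^{1/2}$ and $\|X_\lambda\|_4\le C$, so \eqref{eq:L4} gives $|\Theta|\le C\E^{3/4}$.

At $\theta:=2\ep/p\in(0,1)$ we have $dg_\theta=du$ and $X_\theta=X$. The three lines theorem yields
\[
|T(\bar u,u,X)|=|\Theta(\theta)|\le C^\theta\,\E^{\frac12+\frac\theta4}=\big(C^{2\ep}\E\big)^{1/p}.\qedhere
\]
\end{proof}

\subsection{Approximation by integral boundaries: proof of (i) in Theorem~\ref{thm:quant}}

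We represent the Jacobian by level sets of an extension, as in \cite{BM}; see also \cite{ABO}. The factor $1-s$ comes from the choice of the height at which we cut.

\begin{proof}[Proof of (i) in Theorem~\ref{thm:quant}]
Let $u$ be a minimizer in \eqref{eq:m}, and let $\E:=\E_p(u)$. Put $V(\cdot,z)=V_z:=e^{z^2\Delta}u$. Standard heat kernel bounds give $|\bn V|\le C/z$ for $z\le1$. Moreover $\int_0^\infty z^{-1-p}(1-e^{-z^2\mu^2})^2dz\le C\mu^p$ uniformly in $p\in[1,2]$. On the set $Z:=\{|V|<1/2,\ z<\delta\}$ we have $|V-u|\ge1/2$. Hence
\begin{equation}\label{eq:bad}
\int_Zz^{-s}|\bn V|^2\le C\int_0^\infty\!\!\int_Mz^{-1-p}|V-u|^2\le C\E .
\end{equation}
In particular $\int_Z|\bn V|^2\le C\delta^s\E$. Since $\int_0^\delta z^{-s}dz=\delta^\ep/\ep$, there is also $z_0\in(0,\delta)$ with
\[
\int_{\{|V_{z_0}|<1/2\}}|\nabla V_{z_0}|^2\le C\ep\delta^{-\ep}\E .
\]
For almost every $y\in\R^2$ with $|y|<1/2$, the sets $\Sigma_y:=V_{z_0}^{-1}(y)$ and $V^{-1}(y)\cap\{z<z_0\}$ are oriented submanifolds. Let $S_y$ be the push-forward of the second one to $M$. The coarea formula gives
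\begin{equation}\label{eq:coarea}
\int_{|y|<1/2}\M(\Sigma_y)\,dy\le C\ep\delta^{-\ep}\E,\qquad\int_{|y|<1/2}\M(S_y)\,dy\le C\delta^s\E .
\end{equation}

We claim that, with the right orientation conventions, $\partial S_y=\Sigma-\Sigma_y$ for almost every $y$. Let $b\in C_c^\infty(\{|y|<1/2\})$. Choose a smooth $1$-form $\alpha$ on $\R^2$ with $d\alpha=b\,dy^1\wedge dy^2$ that equals $\frac1{2\pi}(\int b)\,d\arg y$ for $|y|\ge1/2$. Then
\[
\int_Md\phi\wedge V_z^*\alpha=\sum_{i=1}^2T\big(\alpha_i(V_z),V_z^i,X_\phi\big).
\]
As $z\to0$, we have $V_z\to u$ strongly and $\alpha_i(V_z)\rightharpoonup\alpha_i(u)$ weakly in $H^{1/2}$. Since $|u|=1$, \eqref{eq:constraint} shows that the expression above tends to $(\int b)\langle\Sigma,\phi\rangle$. Apply Stokes' theorem on $M\times(z,z_0)$ and the coarea formula, and let $z\to0$. We find
\[
\int b(y)\,\langle\Sigma-\Sigma_y,\phi\rangle\,dy=\int b(y)\,\langle S_y,d\phi\rangle\,dy .
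\]
The claim follows by varying $b$, with $\phi$ in a countable $C^1$-dense set. By \eqref{eq:coarea} and Chebyshev's inequality, $\Sigma':=\Sigma_y$ satisfies both estimates for some $y$.
\end{proof}

For $s\ge1/2$ and $\delta=\ep^2$ we have $\delta^s\le\ep$ and $\delta^{-\ep}\le C$. Together with \eqref{eq:iso}, this gives
\begin{equation}\label{eq:flat}
\min\{1,\F_\Z(\Sigma)\}\le C\ep\,\m_s(\Sigma)\qquad\text{for }s\ge1/2 .
\end{equation}

\subsection{The upper bound in Theorem~\ref{thm:unif}}

We first bound the fractional energy by the $p$-energy. Part (i) below is a Gagliardo--Nirenberg inequality whose constant tends to $1$; compare \cite{MS}. It degenerates as $s\to0$. In that range we compose the map with a random dipole profile, in the spirit of \cite{BM}.

\begin{lemma}\label{lem:GN}
Let $v\in W^{1,p}(M;\Sp^1)$.
\begin{itemize}
\item[(i)] We have $\E_p(v)\le(1+C\ep/s)\int_M|\nabla v|^p$.
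\item[(ii)] If $s\le1/4$, there is $u\in W^{1,p}(M;\Sp^1)$ with ${\star Ju}={\star Jv}$ and $\E_p(u)\le C\int_M|\nabla v|^p$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $g:=\mathcal M|\nabla v|\ge|\nabla v|$, so that $\int g^p\le\frac Cs\int|\nabla v|^p$. Lipschitz truncation at level $t$ gives
\[
K(t,v)\le\int_{\{|\nabla v|\le t\}}|\nabla v|^2+Ct^2\,|\{g>t\}| .
\]
By \eqref{eq:K} and Fubini's theorem, $\E_p(v)\le c_p\big(\frac1\ep\int|\nabla v|^p+C\int g^p\big)$. It remains to recall that $c_p\le\ep$.

(ii) For $\delta\in(0,1)$ define $\Psi_\delta(e^{it}):=e^{2\pi i\min\{t/\delta,1\}}$ for $t\in[0,2\pi)$. Let $u:=\Psi_\delta(av)$ with $a\in\Sp^1$. As $\Psi_\delta$ is Lipschitz and has degree one, $u=ve^{i\psi(v)}$ for a Lipschitz function $\psi\colon\Sp^1\to\R$. Hence ${\star Ju}={\star Jv}$.

Choose $a$ uniformly and, independently, $\delta$ with density $2s\delta^{2s-1}$. Let $\gamma$ be the distance in $\Sp^1$ from $v(x)$ to $v(y)$. Then $u(x)=u(y)$ unless $av(x)$ or $av(y)$ lies in a given arc of length $\delta$. Therefore
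\begin{equation}\label{eq:dipole}
\Ex|u(x)-u(y)|^2\le Cs\int_0^1\delta^{2s}\min\{1,\gamma^2/\delta^2\}\,d\delta\le Cs\min\{\gamma,1\}^{1+2s}.
\end{equation}
Let $\xi\mapsto\xi_t$ be the geodesic flow on the unit tangent bundle $SM$, which preserves the Liouville measure. Let $f(\xi)$ be the value of $|\nabla v|$ at the base point of $\xi$. Let $f^*(\xi)$ be the supremum of the averages of $t\mapsto f(\xi_t)$ over intervals containing $0$. The maximal ergodic theorem gives $\|f^*\|_p\le\frac Cs\|f\|_p$.

If $y=\exp_x(r\xi)$, then for almost every $(\xi,r)$ we have $\gamma\le\int_0^rf(\xi_t)\,dt$. This integral is at most $rf^*(\xi_t)$ for each $t\in(0,r)$, so
\[
\min\{\gamma,1\}^{1+2s}\le\int_0^rf(\xi_t)\min\{rf^*(\xi_t),1\}^{2s}\,dt .
\]
Now use \eqref{eq:kernel}, \eqref{eq:dipole}, polar coordinates and the invariance of the Liouville measure:
\[
\Ex\,\E_p(u)\le Cs\int_{SM}f\int_0^\infty\min\{rf^*,1\}^{2s}\frac{dr}{r^{1+s}}=2C\int_{SM}f\,(f^*)^s\le C\Big(\frac Cs\Big)^s\|f\|_p^p .
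\]
The factor $(C/s)^s$ is bounded, so some choice of $a$ and $\delta$ gives the claim.
\end{proof}

Next we turn fillings into maps. On a manifold with nontrivial first cohomology this requires a harmonic correction. Let $H$ be the projection onto harmonic $1$-forms.

\begin{lemma}\label{lem:map}
Let $\Sigma$ be admissible, and let $\omega\in L^q$, with $1<q<2$, fill $2\pi\Sigma$. Then there is $v\in W^{1,q}(M;\Sp^1)$ with $j(v)=\omega+h$, where $h$ is harmonic and
\[
\|h\|_\infty\le C\min\big\{1,\ \|\omega\|_1,\ \F_\Z(\Sigma)+\|H\omega\|_\infty\big\}.
\]
In particular ${\star Jv}=\pi\Sigma$.
\end{lemma}

\begin{proof}
Let $S$ be integer rectifiable, with $\partial S=\Sigma$ and $\M(S)\le2\F_\Z(\Sigma)$. We regard $S$ as a measure-valued $1$-form that fills $\Sigma$. Then $\omega-2\pi S$ is closed, so
\[
d\psi=\omega+h-2\pi S,\qquad h:=2\pi HS-H\omega,
\]
for some $\psi\in BV(M)$. The measure $d\psi$ has no Cantor part, and the jumps of $\psi$ lie in $2\pi\Z$. By the chain rule in $BV$, the map $v:=e^{i\psi}$ belongs to $W^{1,q}$ and $j(v)=\omega+h$.

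The harmonic forms with periods in $2\pi\Z$ form a lattice of full rank, and each of them is $j(w)$ for a smooth $w\colon M\to\Sp^1$. After multiplying $v$ by such a map, we may assume that $h$ has least norm in its class modulo the lattice. This gives the first and the third bound.

For the second, fix immersed loops that form a basis of $H_1(M;\Z)$ modulo torsion. Average over the parallel loops in a tubular neighborhood of each. We find a homotopic loop on which $v$ is absolutely continuous and the integral of $|\omega|$ is at most $C\|\omega\|_1$. The integral of $j(v)$ on this loop lies in $2\pi\Z$. So $h$ is within distance $C\|\omega\|_1$ of the lattice.
\end{proof}

\begin{prop}\label{prop:v}
For $s\in(0,1)$ and admissible $\Sigma$ with $P:=(2\pi\F_p(\Sigma))^p<\infty$, there is $v\in W^{1,p}(M;\Sp^1)$ such that ${\star Jv}=\pi\Sigma$ and $\int_M|\nabla v|^p\le(1+C\ep)P$.
\end{prop}

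\begin{proof}
We may assume $P>0$. Let $\omega$ be the filling of $2\pi\Sigma$ with $\|\omega\|_p^p=P$. Adding a harmonic form to $\omega$ gives another filling, so minimality implies $H(|\omega|^{-\ep}\omega)=0$. Take $v$ and $h$ from Lemma~\ref{lem:map}. By \eqref{eq:smooth},
\begin{equation}\label{eq:Ph}
\int_M|\nabla v|^p\le P+C\|h\|_\infty^p .
\end{equation}
Since $\|h\|_\infty\le C\|\omega\|_1$, the right side is at most $CP$. This proves the claim for $s\le1/2$.

Let $s\ge1/2$. The bound just obtained and Lemma~\ref{lem:GN}(i) give $\m_s(\Sigma)\le CP$. Then \eqref{eq:flat} gives $\min\{1,\F_\Z(\Sigma)\}^p\le C\ep P$. Also $|t-t^{1-\ep}|\le C\ep(1+t^{3/2})$ for $t\ge0$. For $\hat\omega:=\omega/\|\omega\|_p$ this yields
\[
\|H\hat\omega\|_\infty=\big\|H(\hat\omega-|\hat\omega|^{-\ep}\hat\omega)\big\|_\infty\le C\ep .
\]
The first and third bounds of Lemma~\ref{lem:map} now give $\|h\|_\infty^p\le C\ep P$, and we conclude by \eqref{eq:Ph}.
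\end{proof}

\begin{proof}[Proof of \eqref{eq:unif} and of Corollary~\ref{cor:BS}]
The lower bound is Proposition~\ref{prop:lower}. The upper bound follows from Proposition~\ref{prop:v} and Lemma~\ref{lem:GN}, using part (i) for $s\ge1/4$ and part (ii) for $s\le1/4$.

The last two quantities in Corollary~\ref{cor:BS} are at least $P$, because $B_\Sigma$ and $j(v)$ fill $2\pi\Sigma$. The third is at most $(1+C\ep)P$ by Proposition~\ref{prop:v}. The projection onto co-exact forms has norm $1$ on $L^2$ and is bounded on $L^{3/2}$. By the Riesz--Thorin theorem its norm on $L^p$ is at most $C^\ep$, which bounds the second.
\end{proof}

\subsection{Testing against forms: proof of (ii) in Theorem~\ref{thm:quant}}

We will need to know that the mass is paid for on the set where the gradient is large. In the plane this follows from the ball construction of Jerrard \cite{Jer} and Sandier \cite{San}.

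\begin{lemma}\label{lem:2d}
Let $s\ge1/2$ and $\rho\in(0,1)$. Let $\mathbb D\subset\R^2$ be an open disc of radius at most $1$, and let $\zeta\in C_c^\infty(\mathbb D;[0,1])$ be radial and nonincreasing. Then, for $v\in W^{1,p}(\mathbb D;\Sp^1)$,
\[
\Big|\int_{\mathbb D}d\zeta\wedge j(v)\Big|\le\frac{2\ep}p\rho^{-\ep}\int_{\{|\nabla v|>1/\rho\}}|\nabla v|^p+C\rho^{1/6}\|\nabla\zeta\|_\infty\int_{\mathbb D}|\nabla v|^p .
\]
\end{lemma}

\begin{proof}
Let $f(t):=(t^p-\rho^{-p})_+$, $F:=\int_{\mathbb D}f(|\nabla v|)$ and $E:=\int_{\mathbb D}|\nabla v|^p$. We prove the stronger estimate with $F$ in place of the first integral on the right. By density \cite{BZ} we may assume that $v$ is smooth outside a finite set. For $t\le\rho$ put $\Lambda(t):=2\pi\int_0^trf(1/r)\,dr$. The integrand is decreasing, hence so is $\Lambda(t)/t$, and $\Lambda(\rho)=\pi p\rho^\ep/\ep$.

For a closed disc $B$ of radius $r(B)\ge0$, let $d(B)$ be the sum of the degrees of the singular points in $B$ if $B\subset\mathbb D$, and let $d(B):=0$ otherwise. For each $t\in(0,\rho]$ we construct finitely many disjoint closed discs that cover the singular set and satisfy
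\begin{equation}\label{eq:balls}
r(B)\ge t|d(B)|,\qquad\int_{B\cap\mathbb D}f(|\nabla v|)\ge r(B)\frac{\Lambda(t)}t .
\end{equation}
We start from the singular points. As $t$ increases, we enlarge the discs with $r(B)=t|d(B)|$ concentrically, so that equality persists, and leave the others unchanged. By Jensen's inequality on circles, the integral over a growing disc of degree $d$ increases at rate at least $2\pi d^2tf(1/t)\ge|d|\Lambda'(t)$. So \eqref{eq:balls} is preserved. A disc that reaches $\partial\mathbb D$ has $d(B)=0$ and stops growing. When two discs meet, we replace them by a disc that contains both and whose radius is the sum of their radii. We repeat this until the family is disjoint. This also preserves \eqref{eq:balls}, and it happens finitely many times.

At $t=\rho$ we obtain $\sum|d(B)|\le F/\Lambda(\rho)$ and $\sum r(B)\le\rho F/\Lambda(\rho)\le\rho^sE$. With $\mathbb D_r$ the concentric disc of radius $r$, write
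\[
\int_{\mathbb D}d\zeta\wedge j(v)=\int\zeta'(r)\Big(\int_{\partial\mathbb D_r}j(v)\Big)dr .
\]
If $\partial\mathbb D_r$ meets none of the discs, the inner integral has modulus at most $2\pi F/\Lambda(\rho)=\frac{2\ep}p\rho^{-\ep}F$. Also $\int|\zeta'|\le1$. The remaining circles cover an area at most $C\rho^sE$. By H\"older's inequality they contribute at most $C\|\nabla\zeta\|_\infty\rho^{s^2/p}E$. Finally, $s^2/p\ge1/6$.
\end{proof}

In higher dimensions we slice along several mutually orthogonal planes at once, as in the proof of Wirtinger's inequality. This is what produces the mass norm.

\begin{prop}\label{prop:calib}
There is $c=c(M)\in(0,1)$ with the following property. Let $s$, $L$ and $\phi$ be as in Theorem~\ref{thm:quant}(ii), and put $\rho:=(c\ep/L)^{24}$. Let $\Sigma$ be admissible, let $v\in W^{1,p}(M;\Sp^1)$ satisfy ${\star Jv}=\pi\Sigma$, and set $\Omega:=\{|\nabla v|>1/(2\rho)\}$. Then
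\[
2\pi\langle\Sigma,\phi\rangle\le\ep\rho^{-\ep}\Big(\int_\Omega|\nabla v|^p+C\ep\int_M|\nabla v|^p\Big).
\]
\end{prop}

\begin{proof}
Let $R:=c\ep/L$, with $c$ small compared with the injectivity radius and the curvature scale of $M$. Choose a smooth nonincreasing $\zeta$ that equals $1$ on $[0,(1-\ep)R]$, vanishes near $[R,\infty)$ and satisfies $|\zeta'|\le2R^{-2}$. For $y\in M$ let $\zeta_y:=\zeta(\dist(\cdot,y))$. Let $\phi_y$ be the form on the geodesic ball $\mathcal B_R(y)$ that has constant coefficients in normal coordinates at $y$ and agrees with $\phi$ at $y$.

Apply the normal form of skew-symmetric matrices to $\star\phi(y)$. In suitable normal coordinates,
\[
\phi_y=\sum_{i\le n/2}\lambda_i\,dx^{I_i},\qquad I_i:=\{1,\dots,n\}\setminus\{2i-1,2i\},
\]
and the comass bound gives $|\lambda_i|\le1$. The form $d\zeta_y\wedge dx^{I_i}\wedge j(v)$ involves only the gradient $\nabla_i$ in the variables $x^{2i-1},x^{2i}$. We apply Lemma~\ref{lem:2d} on the corresponding two-dimensional slices, integrate, and sum over $i$. We have
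\[
\sum_i|\nabla_iv|^p\le n^{\ep/2}\Big(\sum_i|\nabla_iv|^2\Big)^{p/2}.
\]
Moreover, the metric is Euclidean up to a factor $1+O(R^2)$, and $\rho^{1/6}R^{-2}=R^2\le\ep^2$. Hence
\begin{equation}\label{eq:local}
2\pi\langle\Sigma,\zeta_y\phi_y\rangle\le\ep\rho^{-\ep}\Big(\int_{\Omega\cap\mathcal B_R(y)}|\nabla v|^p+C\ep\int_{\mathcal B_R(y)}|\nabla v|^p\Big).
\end{equation}
Let $\tilde\phi:=|B_R|^{-1}\int_M\zeta_y\phi_y\,dV(y)$, where $|B_R|$ is the volume of a Euclidean ball. Geodesic balls have volume $(1+O(R^2))|B_R|$. So integrating \eqref{eq:local} in $y$ proves the proposition with $\tilde\phi$ in place of $\phi$.

It remains to estimate the difference. We have $|\phi-\phi_y|\le CLR\le C\ep$ on $\mathcal B_R(y)$, and $|B_R|^{-1}\int\zeta_y\,dV(y)=1+O(\ep)$. Thus $\|\phi-\tilde\phi\|_\infty\le C\ep$. Also $\|d(\phi-\tilde\phi)\|_\infty\le CR^{-2}$. Theorem~\ref{thm:quant}(i) with $\delta=\rho$ and Lemma~\ref{lem:GN}(i) give
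\[
|\langle\Sigma,\phi-\tilde\phi\rangle|\le C\big(\ep^2\rho^{-\ep}+\rho^sR^{-2}\big)\m_s(\Sigma)\le C\ep^2\rho^{-\ep}\int_M|\nabla v|^p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (ii) in Theorem~\ref{thm:quant}]
Apply Proposition~\ref{prop:calib} to the map $v$ of Proposition~\ref{prop:v}. By \eqref{eq:unif}, it satisfies $\int|\nabla v|^p\le C^\ep\m_s(\Sigma)$.
\end{proof}

\section{Equi-coercivity and $\Gamma$-convergence at every scale}\label{sec:gamma}

We often omit the index $k$ from $s,p,\ep,N,A$, and we write $p_\infty:=1+s_\infty$. Constants may now depend on the sequences, but not on $k$. The definitions give
\begin{equation}\label{eq:scales}
\frac{N^p}A\to1-\tau,\qquad\text{and}\qquad\frac N{\ep A}=\frac{N^\ep}{1+N\ep}\to\tau\quad\text{if }s_\infty=1 .
\end{equation}
If $\tau>0$, then $N\ep$ is bounded, so $A\to\infty$ forces $s_\infty=1$. In this case $A\le CN/\ep\le C\ep^{-2}$. If $\tau<1$, then $N\to\infty$.

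\subsection{Equi-coercivity: proof of (i) in Theorem~\ref{thm:gamma}}

If $\tau=0$, then \eqref{eq:unif} gives $\F_1(\Sigma_k/N)\le C\F_p(\Sigma_k/N)\le C$. A subsequence of the optimal fillings converges weakly as measures, and the claim follows.

If $\tau>0$, apply Theorem~\ref{thm:quant}(i) with $\delta=\ep^2$. We obtain integral boundaries $\Sigma_k'$ with
\[
\M(\Sigma_k'/N)\le C,\qquad\F_\Z(\Sigma_k-\Sigma_k')/N\le C\ep^{2s-1}\to0 .
\]
Real boundaries of bounded mass form an $\F_1$-compact set, so the claim follows again. When $N_k\equiv1$, the limit is integral by the Federer--Fleming compactness theorem.\qed

\subsection{Proof of the liminf inequality}

After passing to a subsequence, we may assume that $\m_s(\Sigma_k)/A$ has a finite limit.

\medskip\noindent\emph{The case $\tau>0$.} By Proposition~\ref{prop:v} and \eqref{eq:unif}, there are maps $v_k$ with ${\star Jv_k}=\pi\Sigma_k$ and
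\[
\int_M|\nabla v_k|^p\le(1+o(1))\,\m_s(\Sigma_k)\le CA .
\]
Fix a smooth $\phi$ of comass at most $1$, and let $\rho_k$ and $\Omega_k$ be given by Proposition~\ref{prop:calib}. Then $\rho_k^{-\ep}\to1$ and $|\Omega_k|\le C\rho_k^p\ep^{-2}\to0$. That proposition and \eqref{eq:scales} give
\begin{equation}\label{eq:in}
\liminf_k\frac1A\int_{\Omega_k}|\nabla v_k|^p\ge2\pi\tau\langle J,\phi\rangle .
\end{equation}
If $\tau<1$, we also have $\|\nabla v_k\|_p\le CN$. For every smooth form $\psi$, H\"older's inequality then gives
\[
2\pi\langle\Sigma_k/N,\psi\rangle\le\|d\psi\|_{p'}\frac{\|\nabla v_k\|_{L^p(M\setminus\Omega_k)}}N+C\|d\psi\|_\infty|\Omega_k|^{1/p'} .
\]
Let $k\to\infty$ and take the supremum over $\|d\psi\|_2\le1$. We find
\begin{equation}\label{eq:out}
\liminf_k\frac1A\int_{M\setminus\Omega_k}|\nabla v_k|^p\ge(1-\tau)\big(2\pi\F_2(J)\big)^2 ,
\end{equation}
which holds trivially if $\tau=1$. To conclude, add \eqref{eq:in} and \eqref{eq:out} and take the supremum over $\phi$.

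\medskip\noindent\emph{The case $\tau=0$.} Here $s$ need not tend to $1$, so we must remove the constant from Proposition~\ref{prop:lower}. We do so by localization, at the price of an additive error.

Fix $\phi$ and $\eta>0$, and let $X:=X_\phi$. Choose finitely many smooth real functions $\chi_i$ with $\sum\chi_i^2=1$, each supported in an open set $O_i$ on which $|X|$ oscillates by at most $\eta$. Put $m_i:=\sup_{O_i}|X|$. Below, $C'$ depends on these choices but not on $k$.

Let $u$ be a minimizer for $\m_s(\Sigma_k)$, let $f_i:=\chi_iu$, and let $F_i$ be the harmonic extension of $f_i$. It is bounded by $1$ and has zero trace outside the support of $\chi_i$. By odd reflection and \eqref{eq:grad}, $\int_0^\infty|\bn F_i|^2dz\le C'$ on $M\setminus O_i$. Since $\sum\chi_i\,d\chi_i=0$, we have $T(\bar u,u,X)=\sum T(\bar f_i,f_i,X)$. So \eqref{eq:T} and \eqref{eq:spec} give
\[
2\pi\langle\Sigma_k,\phi\rangle\le\sum_im_i\,\E_1(f_i)+C' .
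\]
H\"older's inequality in the eigenfunction expansion gives $\E_1(f_i)\le\E_p(f_i)^{1/p}\|\chi_i\|_2^{2/p'}$. Furthermore,
\[
\sum_i|f_i(x)-f_i(y)|^2=|u(x)-u(y)|^2+\re\big(u(x)\bar u(y)\big)\sum_i|\chi_i(x)-\chi_i(y)|^2 .
\]
By \eqref{eq:kernel}, it follows that $\sum\E_p(f_i)\le\E_p(u)+\sum\E_p(\chi_i)\le\E_p(u)+C'$. H\"older's inequality in $i$ now yields
\[
2\pi\langle\Sigma_k,\phi\rangle\le\big(\m_s(\Sigma_k)+C'\big)^{1/p}\,\big\||d\phi|+\eta\big\|_{p'}+C' .
\]
Divide by $N$ and recall that $N^p/A\to1$. Let $k\to\infty$, then $\eta\to0$, and take the supremum over $\phi$. This gives $(2\pi\F_{p_\infty}(J))^{p_\infty}\le\lim_k\m_s(\Sigma_k)/A$.\qed

\subsection{Proof of the limsup inequality}

In view of (ii), it suffices to find $\Sigma_k$ with the required convergence and with $\limsup_k\m_s(\Sigma_k)/A\le\G(J)$.

\medskip\noindent\textbf{Step 1} (Reductions). We use a regularization of de Rham type. Fix smooth vector fields $Y_1,\dots,Y_d$ that span every tangent space. Let $\Phi_a$ be the time-one flow of $\sum a^iY_i$, where $a\in\R^d$ is random, with a smooth density supported in $\{|a|<r\}$. Set
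\[
J^a:=(\Phi_a^{-1})_\sharp J,\qquad\Reg J:=\Ex J^a,\qquad\Reg\omega:=\Ex\,\Phi_a^*\omega .
\]
If $\omega$ fills $J$, then $\Phi_a^*\omega$ fills $J^a$ and $\Reg\omega$ fills $\Reg J$. These operations increase masses and $L^q$ norms by a factor at most $1+Cr$. For small $r$ the maps $a\mapsto\Phi_a(x)$ are submersions, so $\Reg$ has a smooth kernel. In particular $\|\Reg\omega\|_\infty\le C_r\|\omega\|_1$.

As $r\to0$ we have $\Reg J\to J$ weakly. The convergence is in $\F_1$ if $J$ has a filling in $L^1$, which is the case when $s_\infty>0$ and $\G(J)<\infty$. By a diagonal argument, we may thus assume that $J=\partial S$ for a smooth current $S$.

Such a $J$ can be approximated by currents $\Gamma/m$, with $\Gamma$ an integral boundary and $m$ a positive integer, in the sense that
\begin{equation}\label{eq:rational}
\F_1(\Gamma/m-J)\to0,\qquad\M(\Gamma/m)\to\M(J).
\end{equation}
Indeed, embed $M$ isometrically in a Euclidean space. By \cite[4.2.24]{Fed}, the normal current $S$ is a flat limit of real polyhedral chains $Q_i$, supported in shrinking neighborhoods of $M$, with $\M(Q_i)+\M(\partial Q_i)\to\M(S)+\M(J)$. Lower semicontinuity forces $\M(\partial Q_i)\to\M(J)$. Perturb the coefficients to rational numbers and project onto $M$. The resulting boundaries converge to $J$ weakly, and their masses converge to $\M(J)$. By compactness they also converge in $\F_1$.

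By another diagonal argument, it is enough to prove the following for fixed $r$. For each $\Gamma/m$ there are admissible $\Sigma_k$ such that
\begin{equation}\label{eq:goal}
\F_1(\Sigma_k/N-\Reg\Gamma/m)\to0,\qquad\limsup_k\frac{\m_s(\Sigma_k)}A\le(1+Cr)\,\G(J)+\eta,
\end{equation}
where $\eta\to0$ along the approximation \eqref{eq:rational}.

\medskip\noindent\textbf{Step 2} (Sums of independent forms). Let $\ell:=\lfloor N/m\rfloor$, and let $a_1,\dots,a_\ell$ be independent copies of $a$. Given $\omega_0,\omega_1\in L^q$ with $1<q\le2$, put $\xi_i:=\Phi_{a_i}^*\omega_1-\Reg\omega_1$. Then
\begin{equation}\label{eq:vBE}
\Ex\Big\|\omega_0+\sum_{i=1}^\ell\xi_i\Big\|_q^q\le\|\omega_0\|_q^q+4^{2-q}(1+Cr)\,\ell\,\|\omega_1\|_q^q .
\end{equation}
This is a variant of the von Bahr--Esseen inequality \cite{vBE}. To prove it, add the $\xi_i$ one at a time and use \eqref{eq:smooth}. The linear term has mean zero, so each step costs at most $2^{2-q}\Ex\|\xi_1\|_q^q$. The operator that subtracts the mean from a random vector has norm at most $2$ on $L^1$ and at most $1$ on $L^2$. The Riesz--Thorin theorem, applied at each point of $M$, gives $\Ex\|\xi_1\|_q^q\le2^{2-q}\Ex\|\Phi_a^*\omega_1\|_q^q$, and \eqref{eq:vBE} follows.

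\medskip\noindent\textbf{Step 3} (The case $s_\infty=1$). By the limsup inequality in \cite[Theorem~1.1]{CFP}, there are admissible $\Gamma_k$ with
\begin{equation}\label{eq:rec}
\F_1(\Gamma_k-\Gamma)\to0,\qquad\limsup_k\ep\,\m_s(\Gamma_k)\le2\pi\M(\Gamma).
\end{equation}
Consider the random admissible boundary $\Sigma_k:=\sum_{i=1}^\ell\Gamma_k^{a_i}$. Let $\omega_0$ and $\omega_1$ be the fillings of $2\pi\ell\,\Reg\Gamma_k$ and $2\pi\Gamma_k$ of least $L^p$ norm. Then $\omega_0+\sum\xi_i$ fills $2\pi\Sigma_k$. By \eqref{eq:vBE} with $q=p$, and both inequalities in \eqref{eq:unif},
\[
\Ex\big(2\pi\F_p(\Sigma_k)\big)^p\le\ell^p\big(2\pi\F_p(\Reg\Gamma_k)\big)^p+C^\ep(1+Cr)\,\ell\,\m_s(\Gamma_k),
\]
and $\m_s(\Sigma_k)/A\le W_k:=C^\ep(2\pi\F_p(\Sigma_k))^p/A$. Since $\Reg$ is smoothing, $\limsup_k\F_p(\Reg\Gamma_k)\le\F_2(\Reg\Gamma)$. So \eqref{eq:scales} and \eqref{eq:rec} give
\[
\limsup_k\Ex W_k\le(1-\tau)\big(2\pi\F_2(\Reg\Gamma/m)\big)^2+(1+Cr)\,2\pi\tau\,\M(\Gamma/m).
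\]
The right side is at most $(1+Cr)\G(J)+\eta$, because $\F_2(\Reg\Gamma/m)\le(1+Cr)\F_2(J)+C_r\F_1(\Gamma/m-J)$.

Let $d_k:=\F_1(\Sigma_k/N-\Reg\Gamma/m)$. Apply the law of large numbers in $L^1$ to the forms $\Phi_{a_i}^*B_\Gamma$, and use \eqref{eq:rec}. This gives $\Ex d_k\le e_k^2$ for some positive $e_k\to0$. For each $k$ choose an outcome at which $W_k+d_k/e_k$ does not exceed its mean. These outcomes satisfy \eqref{eq:goal}.

\medskip\noindent\textbf{Step 4} (The case $s_\infty<1$). Now $\tau=0$, and only the first condition in \eqref{eq:rational} is needed. Fix $q\in(p_\infty,2)$. Replace $\Gamma$ by a late term of a recovery sequence for \eqref{eq:CFP}. By \eqref{eq:unif}, we may then assume that $2\pi\Gamma$ has a filling $\omega_1\in L^q$.

Let $\omega_J$ be a filling of $2\pi J$ that is optimal for $\F_{p_\infty}$, and let $\beta$ be a filling of $2\pi(\Gamma/m-J)$ that is optimal for $\F_1$. Then $\omega:=\Reg(\omega_J+\beta)$ is a smooth filling of $2\pi\Reg\Gamma/m$, and
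\begin{equation}\label{eq:omega}
\int_M|\omega|^{p_\infty}\le(1+Cr)\,\G(J)+\eta .
\end{equation}
Put $\Sigma_k:=\sum_{i=1}^\ell\Gamma^{a_i}$, so that $\ell m\omega+\sum\xi_i$ fills $2\pi\Sigma_k$. By \eqref{eq:vBE}, there is an outcome with $\|\sum\xi_i\|_q=O(\ell^{1/q})=o(N)$. This gives the first part of \eqref{eq:goal}. Lemma~\ref{lem:map} provides maps $v_k$ with ${\star Jv_k}=\pi\Sigma_k$ and
\[
j(v_k)/N\to\omega\quad\text{in }L^q .
\]

By \eqref{eq:omega}, it remains to prove that $\limsup_kN^{-p}\E_p(v_k)\le\int|\omega|^{p_\infty}$. Formula \eqref{eq:K} gives
\begin{equation}\label{eq:kappa}
N^{-p}\E_p(v_k)=c_p\int_0^\infty\kappa_k(t)\,t^{p-3}dt,\qquad\kappa_k(t):=N^{-2}K(Nt,v_k).
\end{equation}
The competitor $w=0$ shows that $\kappa_k(t)\le|M|t^2$. The inequality $\frac{t^2\mu^2}{t^2+\mu^2}\le t^{2-q}\mu^q$ and Lemma~\ref{lem:GN}(i) show that $\kappa_k(t)\le t^{2-q}N^{-q}\E_q(v_k)\le Ct^{2-q}$. As $p\to p_\infty<q$, the integrands in \eqref{eq:kappa} have a common integrable majorant for large $k$.

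Let $w_k$ be the Lipschitz truncation of $v_k$ at level $(\|\omega\|_\infty+1)N$. It agrees with $v_k$ outside the set $\{\mathcal M|j(v_k)/N-\omega|>1\}$, whose measure tends to zero. Hence $w_k-v_k\to0$ in $L^2$, and $|\nabla w_k|/N\to|\omega|$ boundedly and in measure. For fixed $t$, use the competitor $\chi w_k$ with the smooth function $\chi:=t^2/(t^2+|\omega|^2)$. We get
\[
\limsup_k\kappa_k(t)\le\int_M\big(\chi^2|\omega|^2+t^2(1-\chi)^2\big)=\int_M\frac{t^2|\omega|^2}{t^2+|\omega|^2}.
\]
The reverse Fatou lemma in \eqref{eq:kappa}, together with the identity preceding \eqref{eq:K}, gives the required bound. This completes the proof of Theorem~\ref{thm:gamma}.\qed

\appendix
\section{Appendix: optimality of the rate in Theorem~\ref{thm:unif}}

\emph{The infimum.} Fix $s$ and a smooth real boundary $J\ne0$. Theorem~\ref{thm:gamma}(iii) with $s_k\equiv s$ gives $\Sigma_k/N_k\to J$ and $\m_s(\Sigma_k)/N_k^p\to(2\pi\F_p(J))^p$. Since $\F_p$ is lower semicontinuous, the infimum of the ratio is at most $1$. This holds on every $M$.

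\medskip\noindent\emph{The supremum.} Let $M=\Sp^2\times\mathbb T^{n-2}$, where the torus has unit volume. On $\Sp^2$ let $\theta$ be the longitude, $x_3$ the height and $\varrho:=(1-x_3^2)^{1/2}$. Let $\pi\Sigma:={\star J}(e^{i\theta})$. The form $d\theta$ fills $2\pi\Sigma$, so
\[
\big(2\pi\F_p(\Sigma)\big)^p\le I:=\int_M\varrho^{-p},\qquad\text{and}\qquad\ep I\to4\pi\quad\text{as }s\to1 .
\]
Let $u=\sum_{\ell\in\Z}u_\ell(x_3,y)e^{i\ell\theta}$ be any competitor for $\m_s(\Sigma)$. Note that $\sum|\ell|\,\|u_\ell\|_2^2\le\E_1(u)<\infty$. For $\phi=g(x_3)\,dy^1\wedge\dots\wedge dy^{n-2}$ we have $X_\phi=\pm g'(x_3)\partial_\theta$. Comparing \eqref{eq:constraint} for $u$ and for $e^{i\theta}$ gives
\begin{equation}\label{eq:degree}
\int_{\mathbb T^{n-2}}\sum_\ell\ell\,|u_\ell(x_3,y)|^2dy=1\qquad\text{for almost every }x_3 .
\end{equation}

Put $\sigma:=p/2$. Let $P_\sigma$ be the operator on $\Sp^2$ with eigenvalue $\Gamma(k+1+\sigma)/\Gamma(k+1-\sigma)$ on spherical harmonics of degree $k$. We use two classical facts. First, $\langle w,P_\sigma w\rangle=\|(-\Delta)^{\sigma/2}f\|^2_{L^2(\R^2)}$, where $f=(\frac2{1+|x|^2})^{1-\sigma}w$ in stereographic coordinates \cite{Beckner}. Second, the sharp Hardy inequality on the $\ell$-th angular mode in $\R^2$ \cite{Yafaev} reads
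\[
\|(-\Delta)^{\sigma/2}f\|_2^2\ge h_\ell\int_{\R^2}\frac{|f|^2}{|x|^p},\qquad h_\ell:=4^\sigma\frac{\Gamma(\frac{|\ell|+1+\sigma}2)^2}{\Gamma(\frac{|\ell|+1-\sigma}2)^2}.
\]
Since $\varrho=2|x|/(1+|x|^2)$, these facts give
\begin{equation}\label{eq:hardy}
\int_{\mathbb T^{n-2}}\langle u,P_\sigma u\rangle\,dy\ge\sum_\ell h_\ell\int_M|u_\ell|^2\varrho^{-p}.
\end{equation}

The digamma function $\psi=\Gamma'/\Gamma$ is concave, so its average over $[x-t,x+t]$ is nonincreasing in $t$. For $t=1/2$ this average is $\log(x-1/2)$. We draw two consequences.

First, $\psi(x)\ge\log(x-1/2)$. For $k\ge1$ and $\mu:=k(k+1)$, this gives
\[
\frac d{d\sigma}\log\frac{\Gamma(k+1+\sigma)}{\mu^\sigma\,\Gamma(k+1-\sigma)}\ge\log\frac{(k+\frac12)^2-\sigma^2}\mu\ge-\frac C\mu .
\]
The logarithm being differentiated vanishes at $\sigma=1$. So the $k$-th eigenvalue of $P_\sigma$ is at most $\mu^\sigma+C\ep$, and the same clearly holds for $k=0$. Thus the left side of \eqref{eq:hardy} is at most $\E_p(u)+C\ep$.

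Second, taking $x=(\ell+1)/2$ and $t=\sigma/2$ gives $h_\ell\ge\ell^p$ for $\ell\ge1$. Taylor expansion at $\sigma=1$ gives
\[
h_1=1+\kappa\ep+O(\ep^2),\qquad\kappa:=\gamma_{\rm Euler}+\log2-1>0.27 .
\]
For small $\ep$ we have $h_1\le2^s$, and therefore $h_\ell\ge\ell h_1$ for all $\ell\in\Z$. Now \eqref{eq:degree} and \eqref{eq:hardy} yield
\[
\m_s(\Sigma)\ge h_1I-C\ep\ge\big(1+\kappa\ep-C\ep^2\big)\big(2\pi\F_p(\Sigma)\big)^p .
\]
This completes the proof of Theorem~\ref{thm:unif}.\qed

\begin{rem}
In this example, $\m_s(\Sigma)$ exceeds the least $p$-energy with the same Jacobian by at least $4\pi\kappa+o(1)$. The expansions of these two energies in \cite[Theorem~B]{Badran} are stated with the same constant term, which therefore cannot be the case in the normalization \eqref{eq:m}. We do not use those expansions.
\end{rem}

\end{document}
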